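\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\JJ}{\mathbf{P}}
\newcommand{\JJbar}{\overline{\mathbf{P}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}

\title[Hilbert schemes and the HOMFLY polynomial]
{A short proof of the Oblomkov--Shende formula\\
for torus knots and for branches of multiplicity four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov and Shende showed that the HOMFLY polynomial of the $(k,n)$ torus
knot counts the ideals of the singularity $y^k=x^n$ by colength and number of
generators. We prove this from the skein relation, with no appeal to Jones's
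formula or to the irreducible characters of the Hecke algebra. At $a=q^N$ the
two sides become one sum, with the roles of $n$ and $N$ exchanged. Their other
case, the $(2,13)$ cable of the trefoil, follows from an interpolation
argument which applies to every branch of multiplicity at most four.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be the germ of a reduced complex plane curve, with complete local ring
$(\oO,\mm)$, Milnor number $\mu$, and link $L\subset S^3$. The ideals
$I\subset\oO$ of finite colength form the punctual Hilbert scheme
$C^{[\star]}$. It carries the constructible functions $l(I)=\dim\oO/I$ and
$m(I)=\dim I/\mm I$, which we may integrate against the Euler
characteristic.\footnote{Thus $\int_Y\phi\,d\chi=\sum_u
u\,\chi(\phi^{-1}(u))$. Such an integral may be computed fibre by fibre along
any morphism. If $\phi$ is invariant under an action of $\CC^*$, it may be
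computed on the fixed locus.} The link has a HOMFLY polynomial, determined by
\begin{equation}\label{eq:skein}
 a\,\JJbar(L_-)-a^{-1}\,\JJbar(L_+)=(q-q^{-1})\,\JJbar(L_0),
 \qquad \JJbar(\bigcirc)=\frac{a-a^{-1}}{q-q^{-1}}.
\end{equation}
Throughout we write $Q=q^2$ and $A=a^2$, and put
\[
 Z_C=\int_{C^{[\star]}}Q^{l}(1-A)^{m}\,d\chi,
 \qquad W_C=(q/a)^{\mu-1}\,\JJbar(L).
\]
Oblomkov and Shende \cite{OS} conjectured that $Z_C=W_C$. In terms of
$\JJ=\JJbar/\JJbar(\bigcirc)$, this reads
\begin{equation}\label{eq:OS}
 \JJ(L)=(a/q)^{\mu}(1-q^2)\int_{C^{[\star]}}q^{2l}(1-a^2)^{m-1}\,d\chi .
\end{equation}

They proved (\ref{eq:OS}) for $y^k=x^n$ with $\gcd(k,n)=1$ by counting
monomial ideals, transforming the count by residues, and comparing the result
with Jones's formula for torus knots. That formula rests in turn on the
irreducible representations of the Hecke algebra and on Ocneanu's
determination of their weights in the Markov trace \cite{J}. They also proved
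(\ref{eq:OS}) for $\CC[[t^4,t^6+t^7]]$, by analysing twenty-five families of
strata and finding the HOMFLY polynomial by computer. Maulik \cite{Ma} later
established the whole conjecture, using wall-crossing for stable pairs and
colored link invariants. Finer invariants of $y^k=x^n$ are studied in
\cite{ORS,GORS,KT,HJO}.

Our purpose is to prove the two cases treated in \cite{OS} by lighter means.
We do not reprove Maulik's general theorem.

\begin{itemize}
\item At $a=q^N$ the HOMFLY polynomial of a closed braid is a weighted trace
on words in $N$ letters. This is well known \cite{T}; the short verification
is in Section \ref{sec:words}.

\item The $(k,n)$ torus knot is the closure of $c^n$, where
$c=\sigma_{k-1}\cdots\sigma_1$. Among the rearrangements of a given word, just
one contributes to the trace of $c$. A Galois conjugation shows that the trace
of $c^n$ is obtained by writing $Q^n$ for $Q$. The resulting sum is the count
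of monomial ideals with $n$ and $N$ exchanged, and its generating function is
visibly symmetric in $n$ and $N$. This proves the main result, Theorem
\ref{thm:torus}, in Section \ref{sec:torus}.

\item For any branch, $Z_C$ can be evaluated at $A=Q^{\pm1}$ by counting
nested pairs of ideals in two ways. Its derivative at $A=1$ and its leading
coefficient are as easily found. We do this in Section \ref{sec:special}. In
multiplicity at most four these data determine $Z_C$, and in Section
\ref{sec:four} we deduce (\ref{eq:OS}) for all such branches.
\end{itemize}

\noindent{\bf Remark.} Several ingredients are borrowed. Lemma \ref{lem:ideals}
is the staircase count of \cite{OS}, which we prove again. The trace of $c$ on
words was computed by Ram \cite{R}. Finding the eigenvalues of the full twist
from a determinant is a device usually attributed to Springer; it is applied
to roots of the full twist in \cite[\S9]{J} and \cite{BM}. The rule
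$Q\mapsto Q^n$ can be read off from the expansions in hook characters in
\cite{J,MM}. The point here is that it can be proved first, and that the
characters, their weights, and the residues are then unnecessary. In Section
\ref{sec:special}, the comparison at $A=1$ is from \cite{OS}, and the formula
for the leading coefficient is the Euler characteristic form of
\cite[Prop.~10]{ORS}; again we give proofs. Recovering the HOMFLY polynomial
of a braid on few strands from its specializations is also an old idea, see
\cite[\S8]{J}.

\section{A smooth point and a cusp}

Two examples fix the normalizations and display the mechanism of the proof.

\begin{example}
The ring $\CC[[t]]$ has one ideal of each colength, and its link is the
unknot. Hence $Z_C=W_C=(1-A)/(1-Q)$. At $A=Q^N$ this equals
\[
 \sum_{0\le i<N}Q^{2i}+(1-Q)\sum_{0\le i<j<N}Q^{i+j}.
\]
\end{example}

\begin{example}
The monomial ideals of colength $i$ in $\CC[[t^2,t^3]]$ are $(t^i)$, for
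$i\ne1$, and $(t^{i+1},t^{i+2})$, for $i\ne0$. The trefoil has
$\JJ=a^2q^2+a^2q^{-2}-a^4$. Hence $Z_C=W_C=(1-A)(1+Q^2-AQ)/(1-Q)$. At $A=Q^N$
this equals
\[
 \sum_{0\le i<N}Q^{2i}+(1-Q^3)\sum_{0\le i<j<N}Q^{i+j}.
\]
\end{example}

These knots are the closures of $\sigma_1$ and $\sigma_1^3$. The coefficients
$1-Q$ and $1-Q^3$ will be the traces of the two braids on the span of the
words $ij$ and $ji$.

\section{Braids acting on words}\label{sec:words}

Fix $N\ge1$, and consider the vector space over $\CC(Q)$ with basis the words
of length $k$ in the letters $0,\dots,N-1$. Let $\sigma_p$ act on the letters
in positions $p$ and $p+1$ by
\[
 \sigma(ij)=\begin{cases} ji & \text{if } i\le j,\\
 Q\cdot ji+(1-Q)\cdot ij & \text{if } i>j.\end{cases}
\]
Then $(\sigma-1)(\sigma+Q)=0$, and we obtain Jimbo's representation \cite{Ji}
of the braid group $B_k$.\footnote{To check the braid relation, put
$D=\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2$. The quadratic relation
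gives $D\sigma_1=(1-Q-\sigma_2)D$, and likewise with the indices exchanged, so
$\ker D$ is stable under $\sigma_1$ and $\sigma_2$. It contains the weakly
increasing words of length three, which both terms of $D$ reverse. These words
generate all the others.} Write $|w|$ for the sum of the letters of $w$, and
$\langle w|\beta|w\rangle$ for the coefficient of $w$ in $\beta(w)$. Set
\[
 \tau(\beta)=\sum_w Q^{|w|}\langle w|\beta|w\rangle .
\]

\begin{lemma}\label{lem:trace}
If $\beta\in B_k$ has exponent sum $e$ and closure $\hat\beta$, then at
$a=q^N$ we have $\JJbar(\hat\beta)=(a/q)^{e-k}\,\tau(\beta)$.
\end{lemma}

\begin{proof}
Braids preserve $|w|$, so $\tau$ is invariant under conjugation. The entry
$\langle ij|\sigma|ij\rangle$ is $1-Q$, $1$, or $0$ according as $j<i$, $j=i$,
or $j>i$. Using $\sigma=Q\sigma^{-1}+(1-Q)$, we find for every $i$ that
\[
 \sum_jQ^j\langle ij|\sigma|ij\rangle=(1-Q^i)+Q^i=1,\qquad
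 \sum_jQ^j\langle ij|\sigma^{-1}|ij\rangle=\frac{1-(1-Q^N)}{Q}=(a/q)^2 .
\]
For the braids $\beta\sigma_k^{\pm1}\in B_{k+1}$, summing over the last letter
therefore gives $\tau(\beta\sigma_k)=\tau(\beta)$ and
$\tau(\beta\sigma_k^{-1})=(a/q)^2\tau(\beta)$. By Markov's theorem,
$(a/q)^{e-k}\tau(\beta)$ is an invariant of $\hat\beta$. On the unknot it is
$(q/a)(1-Q^N)/(1-Q)=\JJbar(\bigcirc)$, and the relation
$\sigma=Q\sigma^{-1}+(1-Q)$ gives (\ref{eq:skein}) at each crossing of a
closed braid. Switching and smoothing crossings never leaves the class of
closed braids, so these properties determine the invariant.
\end{proof}

\section{The singularities $y^k=x^n$}\label{sec:torus}

Fix coprime positive integers $k,n$, and let $\oO=\CC[[x,y]]/(y^k-x^n)$. Both
sides of (\ref{eq:OS}) will be expressed through one sum. Let $D_r$ be the set
of $d=(d_0,\dots,d_{r-1})\in\NN^r$ with $\sum d_i=k$, let $s(d)$ be the number
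of nonzero entries of $d$, and define
\begin{equation}\label{eq:S}
 S_r(B)=\sum_{d\in D_r}Q^{\sum i d_i}(1-B)^{s(d)}
 =[\xi^k]\prod_{i=0}^{r-1}\frac{1-BQ^i\xi}{1-Q^i\xi}.
\end{equation}
Here $[\xi^k]$ extracts a coefficient. The second equality holds because the
$i$th factor is $1+(1-B)\sum_{j\ge1}(Q^i\xi)^j$.

\begin{lemma}\label{lem:ideals}
$Z_C=S_n(A)/(1-Q^n)$.
\end{lemma}

\begin{proof}
Let $\CC^*$ act on $x,y$ with weights $k,n$. The ring $\oO$ is free over
$\CC[[y]]$ on $1,\dots,x^{n-1}$, and the monomials $x^iy^j$ with $0\le i<n$
have distinct weights. So the fixed ideals are those modules
\[
 I=\bigoplus_{i=0}^{n-1}x^iy^{\phi_i}\,\CC[[y]],\qquad \phi_i\in\NN,
\]
which are stable under $x$. Stability means that the numbers
$d_0=\phi_{n-1}+k-\phi_0$ and $d_i=\phi_{i-1}-\phi_i$, for $0<i<n$, are
nonnegative. Thus fixed ideals correspond to pairs
$(\phi_{n-1},d)\in\NN\times D_n$. The generator $x^iy^{\phi_i}$ lies in
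$\mm I$ exactly when $d_i=0$, so $m(I)=s(d)$. Finally
$l(I)=\sum\phi_i=n\phi_{n-1}+\sum id_i$. Now sum over $\phi_{n-1}$ and $d$.
\end{proof}

The link is the closure of $c^n$, where $c=\sigma_{k-1}\cdots\sigma_1$. Recall
that $c^k$ is the full twist, which is central in $B_k$. For $d\in D_N$, let
$M_d$ be the span of the words in which each letter $i$ occurs $d_i$ times. It
is stable under $B_k$.

\begin{lemma}\label{lem:power}
$\tr(c^n\,|\,M_d)=(1-Q^n)^{s(d)-1}$.
\end{lemma}

\begin{proof}
First take $n=1$, and apply $\sigma_1,\sigma_2,\dots$ in turn to a word $w$.
If $\sigma_p$ is the first to exchange two different letters, then position
$p$ is changed and never touched again. Hence
\[
 \langle w|c|w\rangle=\prod_{p=1}^{k-1}
 \langle w_pw_{p+1}|\sigma|w_pw_{p+1}\rangle .
\]
This vanishes unless $w$ is weakly decreasing. There is one such word in
$M_d$, and it contributes $(1-Q)^{s(d)-1}$.

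Now extend scalars to the algebraically closed field of complex Puiseux series
in $Q$. On a composition factor $U$ of $M_d$, the central element $c^k$ acts
by a scalar $\theta$. Each $\sigma_p$ has eigenvalues in $\{1,-Q\}$, so
$\theta^{\dim U}=\det(c^k\,|\,U)$ is a power of $-Q$. Consequently
\[
 \det(T-c\,|\,M_d)=\prod_j\,(T-\zeta_jQ^{r_j})
\]
with $\zeta_j\in\CC$ and $r_j\in\frac1b\NN$, for some integer $b\ge1$. Put
$Q^{1/b}=1$ in this polynomial identity. Then $c$ becomes a cyclic rotation of
words of length $k$, so $\zeta_j^k=1$.

Let $\zeta=e^{2\pi i/k}$. As $n$ is prime to $k$, the ring
$\QQ(\zeta)[Q^{1/b}]$ has an endomorphism with $\zeta\mapsto\zeta^n$ and
$Q^{1/b}\mapsto Q^{n/b}$. It raises each eigenvalue of $c$ to the $n$th power,
so it carries $\tr(c\,|\,M_d)$ to $\tr(c^n\,|\,M_d)$. It also carries
$(1-Q)^{s(d)-1}$ to $(1-Q^n)^{s(d)-1}$.
\end{proof}

\begin{theorem}\label{thm:torus}
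Let $\gcd(k,n)=1$, and let $C$ be the germ of $y^k=x^n$ at the origin, with
link the torus knot $T_{k,n}$ and Milnor number $\mu=(k-1)(n-1)$. Then
\[
 \JJ(T_{k,n})=(a/q)^{\mu}(1-q^2)\int_{C^{[\star]}}q^{2l}(1-a^2)^{m-1}\,d\chi .
\]
\end{theorem}

\begin{proof}
We must show $W_C=Z_C$. Both are Laurent polynomials in $a$ over $\QQ(q)$, so
it suffices to take $a=q^N$ for each $N\ge1$. The exponent sum $e=n(k-1)$ of
$c^n$ satisfies $e-k=\mu-1$. The three lemmas give
\[
 W_C=\tau(c^n)=\sum_{d\in D_N}Q^{\sum id_i}(1-Q^n)^{s(d)-1}
 =\frac{S_N(Q^n)}{1-Q^n},
 \qquad Z_C=\frac{S_n(Q^N)}{1-Q^n}.
\]
Write $(\xi)_r=\prod_{i=0}^{r-1}(1-Q^i\xi)$. By (\ref{eq:S}),
\[
 S_N(Q^n)=[\xi^k]\,\frac{(\xi)_{n+N}}{(\xi)_n\,(\xi)_N}=S_n(Q^N). \qedhere
\]
\end{proof}

\section{Specializations for unibranch singularities}\label{sec:special}

Now let $C$ be any plane branch, and $r$ its multiplicity. Fix a normalization
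$\oO\subset\CC[[t]]$, with valuation $\nu$ and semigroup
$\Gamma=\nu(\oO\setminus0)$. Choose generators $x,y$ of $\mm$ with
$\nu(x)=r<\nu(y)$. We use the classical facts that
$\mu=2\,\#(\NN\setminus\Gamma)$ and that $\mu-1$ is the largest integer not in
$\Gamma$; see \cite{Wa}. The blowup $C'$ is the plane branch with ring
$\oO'=\oO[y/x]$.

A \emph{fractional ideal} is a nonzero finitely generated $\oO$-submodule of
$\CC((t))$. We extend $l$ to these by requiring $l(I)-l(J)=\dim J/I$ whenever
$I\subset J$. Then $l(h\oO)=\nu(h)$, because $h\oO$ has the same codimension
in $t^{\nu(h)}\CC[[t]]$ as $\oO$ has in $\CC[[t]]$. Write
$(I:\mm)=\{h\in\CC((t))\,|\,h\mm\subset I\}$.

A fractional ideal $I$ is free of rank $r$ over $\CC[[x]]$. Multiplication by
$y$ on the $r$-dimensional space $I/xI$ has cokernel $I/\mm I$ and kernel
$x(I:\mm)/xI$. Therefore
\begin{equation}\label{eq:socle}
 \dim\,(I:\mm)/I=m(I)\le r .
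\end{equation}
In particular $Z_C$ is a polynomial in $A$ of degree at most $r$. It is
divisible by $1-A$, since $m\ge1$.

\begin{lemma}\label{lem:principal}
The integral of $Q^l$ over the principal fractional ideals contained in a
fractional ideal $M$ is $\sum_{i\in\nu(M\setminus0)}Q^i$.
\end{lemma}

\begin{proof}
A principal fractional ideal with $l=i$ has a generator of the form
\[
 h=t^i\Big(1+\sum_{j\in\NN\setminus\Gamma}u_jt^j\Big),
\]
as the other terms can be removed one at a time by units of $\oO$. This
generator is unique, since a nonzero difference of two would have valuation in
$i+\Gamma$. The condition $h\in M$ defines an affine linear subspace in the
coordinates $u_j$, which is nonempty exactly when $i\in\nu(M\setminus0)$.
\end{proof}

\begin{proposition}\label{prop:Z}
For every plane branch,
\begin{enumerate}
\item[(i)] $Z_C/(1-A)$ takes the value $\sum_{i\in\Gamma}Q^i$ at $A=1$;
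\item[(ii)] $Z_C=1$ at $A=Q$;
\item[(iii)] $Z_C=-Q^{\mu-1}$ at $A=Q^{-1}$;
\item[(iv)] $[A^r]\,Z_C=(-1)^rQ^{r(r-1)/2}\,[A^0]\,Z_{C'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Lemma \ref{lem:principal} for $M=\oO$.

For the next two parts we consider pairs of fractional ideals with
$\mm J\subset I\subset J$. The integral of $u^{\dim}$ over all subspaces of an
$s$-dimensional vector space is $(1+u)^s$. At $u=-1$ it vanishes unless $s=0$.
In each integral below, a given power of $Q$ arises from a variety of finite
type, since $\dim J/I\le r$.

(ii) Integrate $(-1)^{\dim J/I}Q^{l(I)}$ over the pairs with $J\subset\oO$.
Those with a given $J$ contribute $Q^{l(J)}(1-Q)^{m(J)}$, so the total is
$Z_C$ at $A=Q$. For a given $I$, the space $J/I$ ranges over the subspaces of
the socle of $\oO/I$. Thus only $I=\oO$ contributes, and the total is $1$.

(iii) Integrate $(-1)^{\dim J/I}Q^{l(J)}$ over the pairs with $I\subset\oO$.
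By (\ref{eq:socle}), those with a given $I$ contribute
$Q^{l(I)}(1-Q^{-1})^{m(I)}$, so the total is $Z_C$ at $A=Q^{-1}$. Now fix $J$,
which must lie in $(\oO:\mm)$. Then $I/\mm J$ ranges over the subspaces of
$(J\cap\oO)/\mm J$, so $J$ contributes only if $J\cap\oO=\mm J$. In that case
$J/\mm J$ embeds in $(\oO:\mm)/\oO$, which is a line by (\ref{eq:socle}). So
$J$ is principal and is not contained in $\oO$. Conversely, a principal
$J\subset(\oO:\mm)$ not contained in $\oO$ has
$\mm J\subset J\cap\oO\subsetneq J$. It therefore has $J\cap\oO=\mm J$, and
contributes $-Q^{l(J)}$. The line $(\oO:\mm)/\oO$ is spanned by $t^{\mu-1}$,
so Lemma \ref{lem:principal}, applied to $(\oO:\mm)$ and to $\oO$, gives the
total $-Q^{\mu-1}$.

(iv) We have $m(I)=r$ exactly when $yI\subset xI$, that is, when $I$ is an
$\oO'$-module. With $v=y/x$,
\[
 \oO'=\bigoplus_{i=0}^{r-1}\CC[[x]]\,v^i,\qquad
 \oO=\bigoplus_{i=0}^{r-1}\CC[[x]]\,x^iv^i .
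\]
So $x^{r-1}\oO'$ lies in $\oO$ with colength $r(r-1)/2$. It contains every
$\oO'$-submodule of $\oO$. Indeed, suppose $h=\sum h_iv^i\notin x^{r-1}\oO'$,
and let $j$ be the largest index with $x^{r-1}\nmid h_j$. The coefficient of
$v^{r-1}$ in $v^{r-1-j}h$ is congruent to $h_j$ modulo $x^{r-1}$, so
$v^{r-1-j}h\notin\oO$. Thus the ideals with $m=r$ are exactly the $x^{r-1}I'$,
with $I'$ a nonzero ideal of $\oO'$, and (iv) follows.
\end{proof}

\section{Multiplicity four and the semigroup $\langle4,6,13\rangle$}
\label{sec:four}

To obtain the same four properties for $W_C$ we quote three results about
links. Let $\beta\in B_r$ have exponent sum $e$, and let $\Theta\in B_r$ be
the positive full twist.

\begin{itemize}
\item (Morton \cite{Mo}, Franks and Williams \cite{FW}.) The exponents of $a$
in $\JJ(\hat\beta)$ lie in $\{e-r+1,\,e-r+3,\,\dots,\,e+r-1\}$.
\item (K\'alm\'an \cite{K}.)
$[a^{e+r^2-1}]\,\JJ(\widehat{\beta\Theta})
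=(-1)^{r-1}[a^{e-r+1}]\,\JJ(\hat\beta)$.
\item (Campillo, Delgado and Gusein-Zade \cite{CDG}.) For the link $L$ of a
branch, the Alexander polynomial $q^\mu\JJ(L)|_{a=1}$ equals
$(1-Q)\sum_{i\in\Gamma}Q^i$.
\end{itemize}

\begin{proposition}\label{prop:W}
For every plane branch, $W_C$ is a polynomial in $A$ of degree at most $r$,
divisible by $1-A$. Statements \textup{(i)--(iv)} of Proposition \ref{prop:Z}
hold with $W$ in place of $Z$.
\end{proposition}

\begin{proof}
As $x$ runs around a small circle, the $r$ values of $y$ on $C$ trace a braid
$\beta$ with closure $L$. Its exponent sum is the order of the discriminant,
which is $\mu+r-1$; see \cite{Wa}. In the same way the $r$ values of $y/x$
trace a braid $\beta'$ of exponent sum $\mu(C')+r-1$, whose closure is the
link of $C'$. Multiplication by $x$ adds a full twist, so $\beta=\beta'\Theta$
and $\mu=\mu(C')+r(r-1)$. Since
\[
 W_C=\frac{1-A}{1-Q}\,(q/a)^{\mu}\,\JJ(L),
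\]
the three quoted results give respectively the first assertion, (iv), and (i).
When $a=q$ or $a=-q^{-1}$, the constant function $1$ satisfies
(\ref{eq:skein}), so $W_C=(q/a)^{\mu-1}$. As $\mu$ is even, this gives (ii)
and (iii).
\end{proof}

\begin{theorem}\label{thm:four}
Formula \textup{(\ref{eq:OS})} holds for every plane branch of multiplicity at
most four.
\end{theorem}

\begin{proof}
We use induction on $\mu$. If $r\le3$, then $Z_C-W_C$ has degree at most three
in $A$. If $r=4$ the same is true by (iv), since $C'$ has multiplicity at most
four and smaller Milnor number. By (i)--(iii), the difference is divisible in
$\QQ((q))[A]$ by the quartic $(1-A)^2(Q-A)(1-QA)$. So it is zero.
\end{proof}

\begin{example}
The branch $y^4=x^7-x^6+4x^5y+2x^3y^2$ is parameterized by $x=t^4$,
$y=t^6+t^7$, so Theorem \ref{thm:four} applies. Its link is the $(2,13)$ cable
of the trefoil. Its semigroup $\langle4,6,13\rangle$ has gaps
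$1,2,3,5,7,9,11,15$. Its blowup is isomorphic to $y^2=x^5$, for which Lemma
\ref{lem:ideals} gives $(1-Q)[A^0]Z_{C'}=1+Q^2+Q^4$. Interpolating from
\textup{(i)--(iv)},
\begin{align*}
 (q/a)^{16}\,\JJ(L)=\frac{1-Q}{1-A}\,Z_C
 ={}&1+(Q-A)(Q+Q^2+Q^3+Q^5+Q^7+Q^9+Q^{11}+Q^{15})\\
 &+(Q-A)(1-A)(Q^3+Q^4+\dots+Q^{13})\\
 &+(Q-A)(1-A)(1-QA)(Q^5+Q^7+Q^9).
\end{align*}
At $Q=1$ this is $23-39A+20A^2-3A^3$, in agreement with the computer
calculation in \cite{OS}.
\end{example}

\begin{thebibliography}{GORS}

\bibitem[BM]{BM} M. Brou\'e and J. Michel, \emph{Sur certains \'el\'ements
r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig
associ\'ees}, in Finite reductive groups, Progr. Math. 141, Birkh\"auser,
1997, 73--139.

\bibitem[CDG]{CDG} A. Campillo, F. Delgado and S. M. Gusein-Zade, \emph{The
Alexander polynomial of a plane curve singularity via the ring of functions on
it}, Duke Math. J. 117 (2003), 125--156.

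\bibitem[FW]{FW} J. Franks and R. F. Williams, \emph{Braids and the Jones
polynomial}, Trans. Amer. Math. Soc. 303 (1987), 97--108.

\bibitem[GORS]{GORS} E. Gorsky, A. Oblomkov, J. Rasmussen and V. Shende,
\emph{Torus knots and the rational DAHA}, Duke Math. J. 163 (2014),
2709--2794.

\bibitem[HJO]{HJO} Y. Huang, R. Jiang and A. Oblomkov, \emph{Quot scheme of
points on torus knot singularities}, arXiv:2608.16086.

\bibitem[Ji]{Ji} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$,
Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986),
247--252.

\bibitem[Jo]{J} V. F. R. Jones, \emph{Hecke algebra representations of braid
groups and link polynomials}, Ann. of Math. 126 (1987), 335--388.

\bibitem[K]{K} T. K\'alm\'an, \emph{Meridian twisting of closed braids and the
Homfly polynomial}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 649--660.

\bibitem[KT]{KT} O. Kivinen and M.-T. Trinh, \emph{The Hilb-vs-Quot
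conjecture}, J. Reine Angew. Math. 828 (2025), 83--126.

\bibitem[Ma]{Ma} D. Maulik, \emph{Stable pairs and the HOMFLY polynomial},
Invent. Math. 204 (2016), 787--831.

\bibitem[Mo]{Mo} H. R. Morton, \emph{Seifert circles and knot polynomials},
Math. Proc. Cambridge Philos. Soc. 99 (1986), 107--109.

\bibitem[MM]{MM} H. R. Morton and P. M. G. Manch\'on, \emph{Geometrical
relations and plethysms in the Homfly skein of the annulus}, J. London Math.
Soc. 78 (2008), 305--328.

\bibitem[ORS]{ORS} A. Oblomkov, J. Rasmussen and V. Shende, \emph{The Hilbert
scheme of a plane curve singularity and the HOMFLY homology of its link}, with
an appendix by E. Gorsky, Geom. Topol. 22 (2018), 645--691. Numbering as in
arXiv:1201.2115.

\bibitem[OS]{OS} A. Oblomkov and V. Shende, \emph{The Hilbert scheme of a
plane curve singularity and the HOMFLY polynomial of its link}, Duke Math. J.
161 (2012), 1277--1303.

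\bibitem[R]{R} A. Ram, \emph{A Frobenius formula for the characters of the
Hecke algebras}, Invent. Math. 106 (1991), 461--488.

\bibitem[T]{T} V. G. Turaev, \emph{The Yang--Baxter equation and invariants of
links}, Invent. Math. 92 (1988), 527--553.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Singular points of plane curves}, London
Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
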